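\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\dive}{\operatorname{div}}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title[Rescaled weak convergence of one component]
{Rescaled weak convergence of one large velocity component prevents blow-up
for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of the three-dimensional Navier-Stokes equations such that
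one component of the velocity stays bounded, with an arbitrarily large bound, in a
scaling invariant space. Nothing is assumed on the two other components. If the
space is $\dot H^{1/2}$ or $\dot B^{1/2}_{2,\infty}$, we show that there is no
blow-up at time $T$ as soon as this component converges weakly at $T$ under all
anisotropic rescalings. If the space is $\dot B^{3/a-1}_{a,\infty}$ with $a<2$,
for instance if the gradient of the component is bounded in $L^{3/2}$, isotropic
rescalings suffice. In that case we also prove that the maximum of the whole
velocity is controlled linearly by the maximum of this component. The proofs rest
on an almost monotonicity formula for the kinetic energy of flat cylinders and on
an estimate of the level sets of the vertical vorticity.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The Navier-Stokes equations and one component criteria}
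This paper is concerned with the system
$$
{\rm(NS)}\qquad
\partial_tu+u\cdot\nabla u-\D u=-\nabla p,\qquad \dive u=0,\qquad u_{|t=0}=u_0
$$
on $\R^+\times\R^3$. For $u_0$ in $H^1$ it has a unique maximal regular solution,
whose life span is denoted by $T^\star$. This solution belongs to
$C(]0,T^\star[;H^m)$ for all $m$ and its $L^2$ norm does not increase. If $T^\star$
is finite, then $\|u(t)\|_{L^\infty}\ge c(T^\star-t)^{-1/2}$ (J.~Leray \cite{leray}).
The system is invariant under $u\mapsto\ell u(\ell^2t,\ell x)$, and a norm which
shares this invariance is called critical. L.~Escauriaza, G.~Seregin and
V.~\v Sver\'ak \cite{ess} proved that the critical $L^3$ norm, hence the
$\dot H^{1/2}$ norm, cannot remain bounded at a blow-up time.

Since the work \cite{np} of J.~Neustupa and P.~Penel, much effort has gone into
criteria which involve the component $u^3$ only. In Lebesgue spaces, after
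\cite{ct,zp} among others, D.~Chae and J.~Wolf \cite{cw} obtained all subcritical
Prodi-Serrin conditions. W.~Wang, D.~Wu and Z.~Zhang \cite{wwz} then reached the
critical line with a Lorentz norm $L^{q,1}$ in time. In Sobolev spaces,
J.-Y.~Chemin and P.~Zhang \cite{cz} proved that
\begin{equation}\label{CZ}
T^\star<\infty\ \Longrightarrow\
\int_0^{T^\star}\|u^3(t)\|^q_{\dot H^{\frac12+\frac2q}}\,dt=\infty
\end{equation}
for $4<q<6$. The range became $2\le q<\infty$ in \cite{czz,hllz,cgz}. Recently
the Sobolev space was replaced by $\dot B^{1/2+2/q}_{2,\infty}$, in \cite{lyz} for
$2<q<\infty$ and in \cite{gxz} for $q=2$.

The endpoint $q=\infty$ would be the one component version of \cite{ess}. It was
raised by J.-Y.~Chemin, I.~Gallagher and P.~Zhang in \cite{cgz}. They showed
that the $\dot H^{1/2}$ norm of $u^3$ cannot tend to zero faster than an inverse
power of a logarithm, and that $u^3$ cannot stay small in a logarithmically
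reinforced version of $\dot H^{1/2}$. H.~Houamed \cite{houamed} proved a variant
with a vertical reinforcement. These are smallness conditions. For finite $q$,
smallness comes for free by shortening the time interval, but this is not so
for $q=\infty$. The question we address is the following.

\medskip
{\sl Suppose that $u^3$ is bounded, but large, in a critical space. Does it control
the whole velocity? In particular, can a singularity form if $u^3$ does not
concentrate, in a weak sense, at the blow-up time?}
\medskip

For the whole velocity, concentration is measured in $\dot B^{-1}_{\infty,\infty}$:
A.~Cheskidov and R.~Shvydkoy \cite{cs} showed that a solution with small jumps in
that space is regular (see also \cite{fgl,hl}).

\subsection{Anisotropic rescalings and statement of the main results}
The form of our criterion comes from the paper \cite{bcg} of H.~Bahouri, J.-Y.~Chemin and
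I.~Gallagher, which follows \cite{bg} and deals with sequences of initial data.
There a sequence is said to \emph{R-converge} to $f$ if
$\lambda_n(f_n-f)(x_n+\lambda_n\cdot)$ tends weakly to zero for all $\lambda_n>0$
and $x_n\in\R^3$. For a sequence bounded in $\dot B^{-1}_{\infty,\infty}$, this
implies convergence in that space. The idea of \cite{bcg} is that only strongly
anisotropic profiles survive such a convergence, and that these can be handled by
two-dimensional methods. We apply this notion of convergence to one component of one solution,
as $t$ tends to $T^\star$.

Write $x=(x_\h,x_3)$. We denote by $\D_j,S_j$ the homogeneous Littlewood-Paley
operators of $\R^3$, and by $\D_k^\h,\D_j^\vv$ the horizontal and vertical dyadic
blocks (see \cite{bcd}).

\begin{defi}
We set
$$
\|f\|_{\cB}=\sup_{j,k\in\mathbb Z}2^{-k}\|\D_k^\h\D_j^\vv f\|_{L^\infty}.
$$
A sequence $(f_n)$ \emph{R-converges anisotropically} to $f$ if
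$$
\int_{\R^3}\lambda_n(f_n-f)(x_{n,\h}+\lambda_ny_\h,\,x_{n,3}+\lambda'_ny_3)
\,\phi(y)\,dy\longrightarrow0
$$
for all $\lambda_n,\lambda'_n>0$, all $x_n\in\R^3$, and all Schwartz functions
$\phi$ whose spectrum is a compact subset of $\{\xi_\h\ne0,\ \xi_3\neq0\}$.
\end{defi}

Taking for $\phi$ the kernel of $\D_0^\h\D_0^\vv$, we see that this convergence
implies $\|f_n-f\|_\cB\to0$. The space $\cB$ is the largest one in the family
$\cB_{p,q}$ of \cite{bcg}, and
$\dot H^{1/2}\subset\dot B^{1/2}_{2,\infty}\subset\cB$ by Lemma~\ref{besov} below.
Its norm is much weaker than the two others. For instance
$n^{-1/2}\cos(nx_1)\varphi(x)$, with $\varphi$ a bump function, tends to zero in
$\cB$ but not in $\dot B^{1/2}_{2,\infty}$.

\begin{thm}\label{main}
For every $K>0$ there is $\e_K>0$ with the following property. Let $u$ be the
maximal solution associated with $u_0\in H^1$. If $T^\star<\infty$ and
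$$
\limsup_{t\to T^\star}\|u^3(t)\|_{\dot B^{1/2}_{2,\infty}}<K,
\qquad\text{then}\qquad
\limsup_{t,t'\to T^\star}\|u^3(t)-u^3(t')\|_{\cB}\ge\e_K .
$$
\end{thm}

The second result is an a priori estimate, with no smallness or convergence
assumption at all.

\begin{thm}\label{domination}
For $1\le a<2$ and $K>0$ there is a constant $C_{a,K}$ with the following property.
Let $u_0$ belong to $H^\infty=\bigcap_mH^m$, and assume that
$\|u^3(t)\|_{\dot B^{3/a-1}_{a,\infty}}\le K$ for $t<T^\star$. Then there is a
constant $C_0$, depending on $u_0$, $a$ and $K$, such that for all $T<T^\star$
$$
\|u\|_{L^\infty([0,T]\times\R^3)}\le C_0+C_{a,K}\|u^3\|_{L^\infty([0,T]\times\R^3)} .
$$
\end{thm}

The case $a=3/2$ covers a bound of $\nabla u^3$ in $L^\infty_t(L^{3/2})$. By
rotation invariance, $u^3$ may be replaced by the component in any fixed direction.

\begin{cor}\label{corollary}
Assume that $T^\star$ is finite.
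\begin{enumerate}
\item If $u^3$ is bounded in $\dot B^{1/2}_{2,\infty}$ near $T^\star$, then $u^3(t)$
does not R-converge anisotropically as $t\to T^\star$.
\item If $u^3$ is bounded in $\dot B^{3/a-1}_{a,\infty}$ near $T^\star$ for some
$a\in[1,2[$, then $u^3(t)$ does not R-converge as $t\to T^\star$, and
$$
\limsup_{t\to T^\star}\,(T^\star-t)^{1/2}\|u^3(t)\|_{L^\infty}>0 .
$$
Moreover, if $(T^\star-t)^{1/2}\|u^3(t)\|_{L^\infty}$ is bounded near $T^\star$,
so is $(T^\star-t)^{1/2}\|u(t)\|_{L^\infty}$.
\end{enumerate}
\end{cor}

\begin{rmk}
Theorem~\ref{main} with $K=1$ contains the small norm case, with no logarithm, and
hence the conditions of \cite{cgz,houamed} recalled above. The point here is that
$K$ is arbitrary. We do not prove \eqref{CZ} for $q=\infty$: a singularity at which
$u^3$ is bounded in $\dot H^{1/2}$ and does concentrate is not excluded. Our
argument does not reach the space $L^3$ either.
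\end{rmk}

\section{Structure and main ideas of the proof}

\noindent{\bf Notation.} We write $u=(v,w)$ with $w=u^3$, and
$\Omega=\operatorname{curl}u$, $\omega=\Omega^3$. The pressure is
$p=(-\D)^{-1}\dive\dive(u\otimes u)$. We denote by $D_R(x_\h)$ the horizontal
disc of radius $R$, and by $C_{R,h}(x)$ the cylinder
$D_R(x_\h)\times\,]x_3-h,x_3+h[$. For a solution on $[0,T]$ we define the
\emph{density}
$$
\Theta(R,h)=\sup_{t\in[0,T],\ x\in\R^3}\ \frac1{Rh}\int_{C_{R,h}(x)}|u(t,y)|^2dy .
$$
We fix once and for all
$$
\delta=\frac1{1000},\qquad \delta'=\frac{2\delta}{3-\delta},\qquad
\Lambda(h)=h^{\frac{3-\delta}2},\qquad\text{so that}\qquad
\Lambda(h)^{-\delta'}=\frac{\Lambda(h)^2}{h^3}=h^{-\delta}.
$$

Let $\Psi$ be a smooth nonincreasing function on $\R^+$, equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty[$. Let $\Gamma$ be the function which vanishes on
$[4,\infty[$ and satisfies $\Gamma'(\varrho)=\int_{\varrho/2}^\varrho\Psi$. We view
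both as smooth radial functions on $\R^2$. Let $\chi\ge0$ be smooth, supported in
$]-1,1[$, positive near $0$ and of integral one, and put
$\chi_h=h^{-1}\chi(\cdot/h)$. The size of the anisotropic profiles of $w$ is
measured by
$$
\mu(R,h)=\sup_{t,x}\ \max_{m\in\{1,3\}}\ \frac1{Rh}
\Bigl|\int w(t,x+y)\,\Gamma\Bigl(\frac{y_\h}R\Bigr)
\chi^{(m)}\Bigl(\frac{y_3}h\Bigr)dy\Bigr| .
$$

\begin{defi}\label{normalized}
Let $K>0$, $\gamma\in\,]0,1/4]$, $\e,\ell\in\,]0,1]$ and $U\in H^\infty$. A
\emph{normalized solution} is a solution $u\in C([0,T];H^\infty)$ of {\rm(NS)},
with data $u_0=\ell U(\ell\,\cdot)$, such that
\begin{align}
&\Theta(R,h)\le\min(h^{-\delta},R^{-\delta'})\quad\text{for all }R,h>0,\tag{H1}\\
&\sup_t\|w(t)\|_{\dot B^{1/2}_{2,\infty}}\le K,\tag{H2}\\
&\sup_t\|w(t)\|_{L^\infty}\le\e,\tag{H3}\\
&\mu(R,h)\le\e+K(h/R)^\gamma\quad\text{for all $R>0$ and }0<h\le\ell^{-4/5}.\tag{H4}
\end{align}
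\end{defi}

The constants implied by $\lesssim$ depend only on $K$ and $\gamma$, and $c$ is a
positive absolute constant. The constant $C_U$ may also depend on $U$. We write
$o(1)$ for a quantity depending only on $K,\gamma,U$ and $\ell$, which tends to
zero with $\ell$. We always take $\ell$ so small that the finitely many such
quantities which occur are at most one. Nothing depends on $T$.

By Lemma~\ref{regularity} below, (H1) alone implies
\begin{equation}\label{smooth}
\sup_t\|\nabla^mu(t)\|_{L^\infty}\lesssim1\qquad(0\le m\le20).
\end{equation}
Letting $h$ tend to zero in (H1), we get on every horizontal plane
\begin{equation}\label{planar}
\int_{D_R(x_\h)}|u(t,y_\h,x_3)|^2dy_\h\le R^{1-\delta'} .
\end{equation}
The $L^\infty$, $L^\infty_\vv L^2_\h$, $L^2_\vv L^\infty_\h$ and $L^2$ norms of
$u_0$ scale like $\ell$, $1$, $\ell^{1/2}$ and $\ell^{-1/2}$. Hence the density
$\Theta_0$ of the initial data satisfies
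\begin{equation}\label{initial}
\Theta_0(R,h)\le C_U\min\Bigl(R\ell^2,\frac1R,\frac{R\ell}h,\frac1{\ell Rh}\Bigr)
\le C_U\min\Bigl(\ell,\frac1R,\frac1h\Bigr)
\le o(1)\min(h^{-\delta},R^{-\delta'}).
\end{equation}

Our goal is to show that (H1) improves itself. There are three steps. The first
one is a global integrability estimate, in which only the fact that the exponent
is less than $8$ will matter.

\begin{thm}\label{integrability}
A normalized solution satisfies
$$
\sup_t\bigl(\|u(t)\|_{L^{63/8}}+\|u(t)\|_{L^\infty}\bigr)\lesssim\e^c+o(1).
$$
\end{thm}

This expresses the two-dimensional character of elongated structures. The
vertical vorticity solves a transport-diffusion equation whose source involves $w$,
and by (H2) this source can sustain only a limited volume of vorticity at each
level. The use of the pair $(\omega,w)$ goes back to \cite{cz}.

The second step is the heart of the proof.

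\begin{thm}\label{decay}
For every $\kappa>0$ there are $h_0\ge1$ and $\e_0>0$, depending only on
$\kappa$, $K$ and $\gamma$, such that if $\e\le\e_0$ and $\ell$ is small enough,
then every normalized solution satisfies
$$
\Theta(R,h)\le\kappa h^{-\delta}\qquad\text{for all $R>0$ and }h\ge h_0 .
$$
\end{thm}

The vertical momentum equation says that the pressure depends little on $x_3$. On
the other hand the pressure detects the kinetic energy, through radial test
functions. The latter fact was used by G.~Seregin and V.~\v Sver\'ak \cite{ss}, see
also \cite{chae}. We combine the two facts in one virial identity. It shows that a
smoothed version of the density is almost nondecreasing in $R$, at fixed
thickness $h$. The errors are the density of much longer cylinders, and terms
which involve $w$. All of them gain a power of $h$, with one exception: a term
linear in $w$ at the flat scale $R\sim\Lambda(h)$. This is where (H4) is used.

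The third step passes from thick cylinders to arbitrarily thin ones. It uses the
one-dimensional heat kernel as a test function, as in \cite{cw,wwz}.

\begin{prop}\label{thickening}
If $h\ge1$ and $R\ge\Lambda(h)$, a normalized solution satisfies, for all $h'>0$,
$$
\Theta(R,h')\lesssim\Theta(R,h)+R^{-\delta'}\Bigl(\bigl(\Lambda(h)/R\bigr)^{1/4}+o(1)\Bigr).
$$
\end{prop}

Together these statements give the improvement we are looking for.

\begin{prop}\label{closing}
Given $K$ and $\gamma$, there is $\e>0$ such that for every $U$, if $\ell$ is small
enough, then every normalized solution satisfies
$\Theta(R,h)\le\frac12\min(h^{-\delta},R^{-\delta'})$ for all $R,h>0$.
\end{prop}

\begin{proof}
Let $C$ be the constant of Proposition~\ref{thickening}. Choose $B_1\ge1$ with
$CB_1^{-1/4}\le1/8$, then $\kappa\le1/2$ with $C\kappa B_1^{\delta'}\le1/8$. Let
$h_0$ be given by Theorem~\ref{decay}, and put $R_0=B_1\Lambda(h_0)$.

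If $R\ge R_0$, define $h\ge h_0$ by $\Lambda(h)=R/B_1$. Then
$h^{-\delta}=B_1^{\delta'}R^{-\delta'}$, so Theorem~\ref{decay} and
Proposition~\ref{thickening} give $\Theta(R,h')\le\frac12R^{-\delta'}$ for all $h'$.
If $h\ge h_0$, Theorem~\ref{decay} gives $\Theta(R,h)\le\frac12h^{-\delta}$ for all
$R$. Finally
$$
\Theta(R,h)\le\min\Bigl(2\pi R\sup_t\|u\|_{L^\infty}^2,\ R^{-\delta'}\Bigr).
$$
By Theorem~\ref{integrability}, if $\e$ and $\ell$ are small, this is at most
$\frac12R^{-\delta'}$ for $R\le R_0$, and at most $\frac12h_0^{-\delta}$ for all $R$.
\end{proof}

\noindent{\bf The choice of the scale.} Let $u\ne0$ be a maximal solution with data
$U\in H^\infty$, and let $T<T^\star$. On $[0,T]$ the quantities
$$
M_1=\sup_{R,h}h^\delta\Theta(R,h)\qquad\text{and}\qquad
M_2=\sup_{R,h}R^{\delta'}\Theta(R,h)
$$
are finite, by the bounds which led to \eqref{initial}. For
$u_\ell(t,x)=\ell u(\ell^2t,\ell x)$ they become $\ell^{1-\delta}M_1$ and
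$\ell^{1-\delta'}M_2$. Let $\ell(T)$ be the value of $\ell$ for which the larger of
these two numbers equals one. Then $u_\ell$ satisfies (H1) on $[0,T/\ell^2]$ for
every $\ell\le\ell(T)$, and
\begin{equation}\label{saturation}
u_{\ell(T)}\ \text{does not satisfy the conclusion of Proposition~\ref{closing}.}
\end{equation}
Moreover, if $\ell_0$ is small enough in terms of $U$, then \eqref{smooth} gives
\begin{equation}\label{sup}
\|u\|_{L^\infty([0,T]\times\R^3)}\lesssim\frac1{\min(\ell(T),\ell_0)}\,\cdotp
\end{equation}
Rescaling changes the critical norms below by at most an absolute factor.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the conclusion fails. After a translation in time we may assume that
$U=u(0)$ is in $H^\infty$, and that on $[0,T^\star[$
$$
\|u^3(t)\|_{\dot B^{1/2}_{2,\infty}}\le K\qquad\text{and}\qquad
\|u^3(t)-u^3(0)\|_\cB\le\e_K .
$$
Since $u$ is unbounded, \eqref{sup} shows that $\ell=\ell(T)$ tends to zero as $T$
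tends to $T^\star$. Let $w$ be the third component of $u_\ell$. Then (H1) holds,
and so does (H2) with a multiple of $K$. We check (H3) and (H4), with $\gamma=1/4$.

By \eqref{blocks} and \eqref{smooth}, the function $f=w(t)-w(0)$ satisfies
$$
\|\D_k^\h\D_j^\vv f\|_{L^\infty}\lesssim
\min\bigl(\e_K2^k,\ 2^{(j+k)/2},\ 2^{-9\max(j,k,0)}\bigr).
$$
The geometric mean of the three bounds is summable over $\mathbb Z^2$. Hence
$\|w(t)\|_{L^\infty}\lesssim\e_K^{1/3}+C_U\ell$.

By \eqref{pairing}, the contribution of $f$ to $\mu(R,h)$ is $\lesssim\e_K$. For
$w(0)$ we integrate by parts in $y_3$ and use the Cauchy-Schwarz inequality in
$y_\h$. Its contribution is
$$
\lesssim h\|\partial_3w(0)\|_{L^\infty_\vv L^2_\h}\le C_U\ell h\le C_U\ell^{1/5}
\qquad(h\le\ell^{-4/5}).
$$
So if $\e_K$ is small in terms of $K$ and if $T$ is close to $T^\star$, then
$u_\ell$ is a normalized solution to which Proposition~\ref{closing} applies. This
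contradicts \eqref{saturation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domination}]
Let $\gamma=\min(2/a-1,1/4)$. Bernstein's inequality gives (H2), and
\eqref{blocks} and \eqref{pairing} give (H4), for every $u_\ell$ and with a multiple
of $K$. Let $\e$ be given by Proposition~\ref{closing}, and let $\ell_0$ be so small
that this proposition and \eqref{sup} apply. If $\ell(T)\ge\ell_0$, then
\eqref{sup} bounds $u$ by a constant $C_0$. If $\ell(T)<\ell_0$, then (H3) must
fail for $u_{\ell(T)}$, by \eqref{saturation}. This means that
$$
\ell(T)\,\|u^3\|_{L^\infty([0,T]\times\R^3)}>\e,
$$
and \eqref{sup} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
The first assertion follows from Theorem~\ref{main}. For the second one, note that
$2^{-k}\|\D_k^\h\D_j^\vv f\|_{L^\infty}\lesssim
2^{\max(j-k,0)}\|f\|_{\dot B^{-1}_{\infty,\infty}}$. Together with \eqref{blocks},
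this shows that a family which is bounded in $\dot B^{3/a-1}_{a,\infty}$, $a<2$, and
converges in $\dot B^{-1}_{\infty,\infty}$, converges in $\cB$. So
Theorem~\ref{main} applies again. The statements on rates follow from
Theorem~\ref{domination}, applied from a time close to $T^\star$, and from
Leray's lower bound.
\end{proof}

\medskip
Theorem~\ref{integrability} is proved in Section~\ref{secvorticity},
Proposition~\ref{thickening} in Section~\ref{secflux}, and Theorem~\ref{decay} in
Section~\ref{secmonotone}. Section~\ref{seclemmas} contains three elementary lemmas.
In Sections~\ref{secvorticity} to~\ref{secmonotone}, $u$ is a normalized solution.

\section{Level sets of the vertical vorticity: proof of Theorem~\ref{integrability}}
\label{secvorticity}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $j_+=\max(j,0)$. All bounds are
uniform in time. We set
$$
\cN=1+\sup_t\|\omega(t)\|_{8/3} .
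$$

\subsection{Estimates in terms of the vertical vorticity}
By (H1) with $R=h$ and by \eqref{smooth}, we have
\begin{equation}\label{lowfreq}
\|S_ju\|_\infty\lesssim2^{j/2}\qquad(j\in\mathbb Z).
\end{equation}
Interpolation between (H3) and \eqref{smooth} gives
$\|\nabla^mw\|_\infty\lesssim\e^{1/2}$ for $m\le10$. Thus
$$
\|\D_j\nabla w\|_2\lesssim2^{j/2}\qquad\text{and}\qquad
\|\D_j\nabla w\|_\infty\lesssim\e^{1/2}2^{-6j_+} .
$$
Similarly $\|\D_jw\|_2\lesssim2^{-j/2}$ and $\|\D_jw\|_\infty\lesssim\min(2^j,1)$.
Interpolating and summing over $j$, we obtain
\begin{equation}\label{wbounds}
\|\nabla w\|_{21/8}+\|\nabla w\|_{8/3}\lesssim\e^c\qquad\text{and}\qquad
\|w\|_{14/3}\lesssim1 .
\end{equation}

\begin{lem}\label{hedberg}
For $q\in\{21/8,\,8/3\}$ we have
$\|u\|_{3q}^3\lesssim\|\nabla_\h u\|_q\lesssim\|\omega\|_q+\e^c$.
Moreover $\|\nabla u\|_{7/2}\lesssim\cN$.
\end{lem}

\begin{proof}
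On each plane $v$ has curl $\omega$ and divergence $-\partial_3w$. The bound on
$\nabla_\h u$ therefore follows from the planar Calder\'on-Zygmund inequality and
\eqref{wbounds}.

Next we use Hedberg's argument \cite{hedberg}. By \eqref{planar} and \eqref{smooth},
the mean value of $|u|$ on any horizontal disc of radius $R$ is $\lesssim R^{-1/2}$.
If $M_\h$ is the horizontal maximal operator, we get
$$
|u|\lesssim R^{-1/2}+R\,M_\h(\nabla_\h u)\qquad\text{for all }R>0 .
$$
So $|u|^3\lesssim M_\h(\nabla_\h u)$, which gives the bound on $\|u\|_{3q}$. In
particular $\|u\|_8\lesssim\cN^{1/3}$.

Now let $X=\sup_{t,j}2^{2j}\|\D_ju(t)\|_2$, which is finite. By \eqref{lowfreq} and
\eqref{smooth},
$$
\|\nabla u\|_{7/2}\le\sum_j\|\D_j\nabla u\|_2^{4/7}\|\D_j\nabla u\|_\infty^{3/7}
\lesssim\sum_j(2^{-j}X)^{4/7}\min(2^{3j/2},1)^{3/7}\lesssim X^{4/7}.
$$
Since $u\cdot\nabla u=v\cdot\nabla_\h u+w\partial_3u$, Duhamel's formula gives
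$$
X\lesssim\|\nabla^2u_0\|_2+\sup_t\bigl(\|u\|_8\|\nabla_\h u\|_{8/3}
+\|w\|_{14/3}\|\partial_3u\|_{7/2}\bigr)\lesssim\cN^{4/3}+X^{4/7}.
$$
Hence $X\lesssim\cN^{4/3}$ and $\|\nabla u\|_{7/2}\lesssim\cN^{16/21}\le\cN$.
\end{proof}

\subsection{Production and decay at a given level}
The vertical vorticity satisfies
\begin{equation}\label{vorticity}
\partial_t\omega+u\cdot\nabla\omega-\D\omega=f,\qquad
f=\Omega\cdot\nabla w=\dive(w\Omega).
\end{equation}
We truncate it in the manner of De Giorgi. For $M>0$, let $F$ be the even convex
function which vanishes on $[-M,M]$ and satisfies
$F''(z)={\bf 1}_{M<|z|<2M}$. We set
$$
y(t)=\int F(\omega)\,dx\qquad\text{and}\qquad G=F'(\omega).
$$
Then $|G|\le M$, and \eqref{vorticity} gives
\begin{equation}\label{levelidentity}
y'+\|\nabla G\|_2^2=\int fG\,dx .
\end{equation}

\begin{lem}\label{production}
We have
$\displaystyle\Bigl|\int fG\,dx\Bigr|\le\frac12\|\nabla G\|_2^2+C\zeta M^{5/7}$,
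where $\zeta=\e^c\cN^{9/7}$ and $C\lesssim1$.
\end{lem}

\begin{proof}
Write $f=\Omega\cdot\nabla S_jw+\dive\bigl((w-S_jw)\Omega\bigr)$. By (H2),
$\|\nabla S_jw\|_2\lesssim2^{j/2}$ and $\|w-S_jw\|_2\lesssim2^{-j/2}$. Since
$\frac12+\frac27=\frac{11}{14}$, Lemma~\ref{hedberg} gives
$$
\|\D_jf\|_{14/11}\lesssim2^{j/2}\cN .
$$
We also have $\|\D_jf\|_\infty\lesssim\e^{1/2}2^{-6j_+}$. Interpolating with weights
$98/99$ and $1/99$, we find
$$
\|\D_jf\|_{9/7}\lesssim\e^c\cN\,2^{(49j-6j_+)/99}.
$$
On the other hand, interpolation between $L^2$ and $L^\infty$ gives
$$
\|\D_jG\|_{9/2}\lesssim M^{5/9}2^{-44j/99}\|\nabla G\|_2^{4/9}.
$$
The series $\sum_j2^{(5j-6j_+)/99}$ converges, so
$|\int fG|\lesssim\e^c\cN M^{5/9}\|\nabla G\|_2^{4/9}$. Young's inequality concludes
the proof.
\end{proof}

Now let
$$
s=\frac{55}{21}\qquad\text{and}\qquad
\cY=\sup_{t,M}M^s\bigl|\{|\omega(t)|>M\}\bigr|<\infty .
$$
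The next lemma says that a bound in a space of negative regularity forces the level
sets to dissipate. A related mechanism is used in \cite{fgl}.

\begin{lem}\label{dissipation}
We have $y^2\lesssim M^{2/3-s}\,\cY\,\|\nabla G\|_2^2$.
\end{lem}

\begin{proof}
Let $I=\int\omega G\,dx$. By convexity $y\le I$. Moreover $M\|G\|_1\le I$, because
$G$ has the sign of $\omega$ and vanishes where $|\omega|\le M$. By \eqref{lowfreq}
we can choose $J$ such that $2^{-J}\lesssim M^{-2/3}$ and
$\|S_J\omega\|_\infty\le M/4$. We write
$$
I=\int(S_J\omega)\,G\,dx+\int\omega\,(G-S_JG)\,dx .
$$
The first integral is at most $I/4$. If $c_1$ is a small absolute constant, the
contribution of $\{|\omega|\le c_1M\}$ to the second one is also at most $I/4$, since
$\|G-S_JG\|_1\lesssim\|G\|_1$. As $s>2$, we are left with
$$
I\lesssim\|\omega{\bf 1}_{|\omega|>c_1M}\|_2\,\|G-S_JG\|_2
\lesssim(M^{2-s}\cY)^{1/2}M^{-2/3}\|\nabla G\|_2 .\qedhere
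$$
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{integrability}}
We may assume $\cY>0$. By \eqref{levelidentity} and the two lemmas,
$$
y'\le-C^{-1}M^{s-2/3}\cY^{-1}y^2+C\zeta M^{5/7}.
$$
The exponent $s$ was chosen so that $\frac57+\frac23-s=2(2-s)$. Therefore
$$
y(t)\lesssim y(0)+(\zeta\cY)^{1/2}M^{2-s}.
$$
We have $y(0)\le M^{2-s}\|\omega(0)\|_s^s$ and
$y(t)\ge\frac12M^2|\{|\omega(t)|>2M\}|$. Taking the supremum over $t$ and $M$, we
get $\cY\lesssim\|\omega(0)\|_s^s+(\zeta\cY)^{1/2}$. Since
$\|\omega(0)\|_s^s=C_U\ell^{2s-3}$, this gives
$$
\cY\lesssim o(1)+\e^c\cN^{9/7}.
$$
The function $\omega$ is bounded by \eqref{smooth}, and $s<21/8<8/3$. Hence
$\|\omega\|_q^q\lesssim\cY$ for $q\in\{21/8,\,8/3\}$. The case $q=8/3$ gives
$\cN^{8/3}\lesssim1+\cN^{9/7}$, so that $\cN\lesssim1$ and $\cY\lesssim\e^c+o(1)$.
The case $q=21/8$ and Lemma~\ref{hedberg} then give the bound in $L^{63/8}$. The
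bound in $L^\infty$ follows by interpolation with the Lipschitz bound
\eqref{smooth}. \qed

\section{Transport of the energy: proof of Proposition~\ref{thickening}}
\label{secflux}

We shall use the local energy identity
\begin{equation}\label{LEI}
\partial_t|u|^2-\D|u|^2+2|\nabla u|^2+\dive\bigl((|u|^2+2p)u\bigr)=0 .
\end{equation}

\subsection{The flux through a flat cylinder}
The following lemma says that during a time $r^2$, the energy does not travel much
further than $\Lambda(r)$ horizontally and $r$ vertically.

\begin{lem}\label{flux}
Let $r>0$ and $R\ge\max(1,\Lambda(r))$. Let $I\subset[0,T]$ be an interval of length
at most $r^2$. Then, for all $x$,
$$
\frac1{Rr}\int_I\int_{C_{R,r}(x)}(|u|^2+|p|)\Bigl(\frac{|u|}R+\frac{|w|}r\Bigr)dy\,dt
\lesssim R^{-\delta'}\Bigl(\frac{\Lambda(r)}R\Bigr)^{1/4}.
$$
\end{lem}

\begin{proof}
Note that $R\ge r$. Let $Q_x=I\times C_{R,r}(x)$, and set
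$$
E=rR^{1-\delta'},\qquad D=\sup_x\int_{Q_x}|\nabla u|^2,\qquad
\Pi=\sup_x\int_{Q_x}(|u|^2+|p|)\Bigl(\frac{|u|}R+\frac{|w|}r\Bigr).
$$
These quantities are finite. By (H1), the energy in $C_{R,r}(x)$ is at most $E$ at
each time. Cylinders of comparable dimensions are covered by boundedly many
$C_{R,r}(x)$, a fact we use without further mention.

We first claim that
\begin{equation}\label{L4}
\sup_x\int_{Q_x}(|u|^4+p^2)\lesssim r^{1-\delta}(E+D).
\end{equation}
For $|u|^4$, cover $C_{R,r}(x)$ by disjoint cubes of side $r$ and apply
Lemma~\ref{cube}. For the pressure, choose $J$ with $2^{-J}\sim r$.

The operator $({\rm Id}-S_J)\nabla^2\D^{-1}$ is bounded on $L^2$, and its kernel is
$O(r|y|^{-4})$ for $|y|\ge r$. Split $u\otimes u$ into its parts inside and outside
$C_{2R,2r}(x)$, and use Minkowski's inequality for the latter. We get
$$
\|({\rm Id}-S_J)p\|_{L^2(Q_x)}\lesssim\sup_{x'}\bigl\||u|^2\bigr\|_{L^2(Q_{x'})} .
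$$
For $j<J$ we have $|\D_jp|\lesssim2^{3j}(1+2^j|\cdot|)^{-4}*|u|^2$. By (H1) this gives
$\|\D_jp\|_\infty\lesssim2^{j(1+\delta)}$ and
$\|\D_jp\|_{L^1(C_{R,r}(x))}\lesssim E$. Hence
$$
\|S_Jp\|_{L^2(Q_x)}\lesssim r\sum_{j<J}2^{j(1+\delta)/2}E^{1/2}
\lesssim r^{(1-\delta)/2}E^{1/2},
$$
and \eqref{L4} is proved.

Next, $\|u\|_{L^2(Q_x)}\le rE^{1/2}$, and \eqref{wlog} gives
$\|w\|_{L^2(Q_x)}\lesssim r^{3/2}(R/r)^{1/20}$. By \eqref{L4} and the
Cauchy-Schwarz inequality,
$$
\Pi\lesssim E^{1/2}(E+D)^{1/2}\Bigl(\frac{\Lambda(r)}R
+r^{\frac{1-\delta}2}R^{-\frac{1-\delta'}2}\Bigl(\frac Rr\Bigr)^{1/20}\Bigr).
$$
Let $\vartheta=(\Lambda(r)/R)^{1/4}\le1$. The second term in the last parenthesis
equals $\vartheta\,r^{3/40-3\delta/8}R^{-1/5+\delta'/2}$, which is at most
$\vartheta$ because $r\le R$ and $R\ge1$. So
$$
\Pi\lesssim\vartheta E^{1/2}(E+D)^{1/2}.
$$
Finally, test \eqref{LEI} on $I$ against a time independent cut-off function adapted
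to $C_{R,r}(x)$. Since $|I|\le r^2\le R^2$, this gives $D\lesssim E+\Pi$. It follows
that $D\lesssim E$ and $\Pi\lesssim\vartheta E$.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{thickening}}
Fix $(t,x)$ and let $t_1=\max(0,t-h^2)$. Let $\Phi(\sigma,z)$ be the heat kernel on
$\R$. We test \eqref{LEI} on $]t_1,t[$ against
$$
R^{-1}\Psi\Bigl(\frac{y_\h-x_\h}R\Bigr)\Phi(t-t',y_3-x_3).
$$
The terms containing $\partial_{t'}$ and $\partial_3^2$ cancel. So
$R^{-1}\int_{D_R(x_\h)}|u(t,y_\h,x_3)|^2dy_\h$ is bounded by the sum of three terms.

The first one is the value at time $t_1$. If $t_1=t-h^2$, it is
$\lesssim\Theta(R,h)$, by summing over slabs of thickness $h$. If $t_1=0$, it is at most
$o(1)R^{-\delta'}$ by \eqref{initial}.

The second one comes from $\D_\h\Psi$. By \eqref{planar} it is
$\lesssim h^2R^{-2}R^{-\delta'}$, and $h\le\Lambda(h)$.

The third one is the flux. When $t-t'\in[r^2/4,r^2]$ with $r=2^{-i}h$, $i\ge0$, we
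have $\Phi+r|\partial_z\Phi|\lesssim r^{-1}e^{-|z|/r}$. By Lemma~\ref{flux}, these
times contribute $\lesssim R^{-\delta'}(\Lambda(r)/R)^{1/4}$. This is summable
over $i$.

Averaging the resulting bound over $x_3$ gives the proposition. \qed

\section{Almost monotonicity of the density: proof of Theorem~\ref{decay}}
\label{secmonotone}

Throughout this section $h$ is fixed, with $2\le h\le\ell^{-3/4}$ except at the very
end, and we set
$$
H=h^{1.002},\qquad L=\log(2+R/h).
$$
We introduce the smoothed density
$$
N(t,x;R)=\frac1R\int\Psi\Bigl(\frac{y_\h}R\Bigr)\chi_h(y_3)\,|u(t,x+y)|^2dy,
\qquad N(R)=\sup_{t,x}N(t,x;R).
$$
By covering, $N(R)$ is comparable to $\Theta(R,h)$. By \eqref{initial},
$$
N_0:=\sup_{x,R}N(0,x;R)\le o(1)h^{-\delta}.
$$

\subsection{Doubling the radius}
The important feature of the next estimate is that the constant in front of $N(2R)$
is exactly one.

\begin{prop}\label{doubling}
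For $R\ge1$ and $0<\tau\le h^2$ we have
$$
N(R)\le\max\bigl(N(2R),N_0\bigr)+C(\cE_1+\cE_2+\cE_3+\cE_4),
$$
where $C\lesssim1$ and
\begin{align*}
\cE_1&=\tau(R^{-2}+h^{-2})R^{-\delta'},\\
\cE_2&=\sup_{x,\ |I|\le\tau}\ \frac1{Rh}\int_I\int_{C_{R,h}(x)}
(|u|^2+|p|)\Bigl(\frac{|u|}R+\frac{|w|}h\Bigr),\\
\cE_3&=\frac{R^2}{h\tau}\bigl(\mu(R,h)+\mu(R,H)\bigr),\\
\cE_4&=H^{-\delta}+\frac{(RH)^{1/2}}\tau+\frac{H^{1/2}}R
+\Bigl(\frac{R^{1/2}}h+\frac1R\Bigr)L^2 .
\end{align*}
\end{prop}

\begin{proof}
We take $x=0$ and drop it from the notation. By \eqref{LEI} and (H1),
\begin{equation}\label{persistence}
N(t;R)\le N(t';R)+C(\cE_1+\cE_2)\qquad\text{for }\max(0,t-\tau)\le t'\le t .
\end{equation}
If $t\le\tau$ we take $t'=0$ and we are done. Otherwise we average
\eqref{persistence} over $t'$ in $I=[t-\tau,t]$. It then remains to prove that
\begin{equation}\label{goal}
\frac1\tau\int_I\bigl(N(t';R)-N(t';2R)\bigr)dt'\lesssim\cE_3+\cE_4 .
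\end{equation}

\smallskip\noindent{\it The test field.}
Let $\Upsilon(\varrho)=\Psi(\varrho)-\frac12\Psi(\varrho/2)$, so that
$$
N(t';R)-N(t';2R)=\frac1R\int\Upsilon\Bigl(\frac{y_\h}R\Bigr)\chi_h(y_3)|u|^2dy .
$$
The eigenvalues of $\nabla_\h^2\Gamma$ are $\Gamma''$ and $\Gamma'/\varrho$. We have
$\Gamma''=\Upsilon$, and since $\Psi$ is nonincreasing,
$\Gamma'/\varrho\ge\frac12\Psi\ge\Upsilon$. Hence
\begin{equation}\label{convex}
\nabla_\h^2\Gamma\ge\Upsilon\,{\rm Id}.
\end{equation}
Let $\Xi$ be the primitive of $\chi_h-\chi_H$ which is supported in $[-H,H]$. It
satisfies $|\Xi|\le1$. We define
$$
g(y)=R\,\Gamma\Bigl(\frac{y_\h}R\Bigr)\Xi(y_3)\qquad\text{and}\qquad
Z=(\nabla_\h\partial_3g,\,-\D_\h g)=\nabla\partial_3g-e_3\D g .
$$
The field $Z$ is smooth, compactly supported and divergence free. Since $u$ is
divergence free,
$$
\int u\cdot Z=-\int w\D g\qquad\text{and}\qquad\int u\cdot\D Z=-\int w\D^2g .
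$$
Testing (NS) against $Z$ therefore gives the virial identity
\begin{equation}\label{virial}
\begin{aligned}
\int v\otimes v:\nabla_\h^2\partial_3g=&-\frac d{dt}\int w\D g+\int w\D^2g\\
&-\int w\,v\cdot\nabla_\h(\partial_3^2g-\D_\h g)+\int w^2\partial_3\D_\h g .
\end{aligned}
\end{equation}

\smallskip\noindent{\it The left-hand side.}
We have
$\nabla_\h^2\partial_3g=R^{-1}(\nabla_\h^2\Gamma)(y_\h/R)(\chi_h-\chi_H)$. The part
containing $\chi_H$ contributes $O(\Theta(4R,H))=O(H^{-\delta})$ by (H1). By
\eqref{convex} and \eqref{wlog}, it follows that
$$
N(t';R)-N(t';2R)\le\int v\otimes v:\nabla_\h^2\partial_3g
+C\Bigl(H^{-\delta}+\frac{L^2}R\Bigr).
$$

\smallskip\noindent{\it The right-hand side.}
By (H1) and Lemma~\ref{besov} we have, at each time and for $k\in\{h,H\}$,
$$
\int_{C_{4R,k}}|v|^2\lesssim Rk,\qquad \int_{C_{4R,k}}w^2\lesssim kL^2,\qquad
\int_{C_{4R,H}}w^2\lesssim R .
$$
In particular $\int_{C_{4R,H}}|w|\lesssim R^{3/2}H^{1/2}$. With $\Gamma$ and its
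derivatives evaluated at $y_\h/R$,
\begin{align*}
\D g&=R\,\Gamma\,\Xi''+R^{-1}(\D_\h\Gamma)\,\Xi,\\
\D^2g&=R\,\Gamma\,\Xi^{(4)}+2R^{-1}(\D_\h\Gamma)\,\Xi''+R^{-3}(\D_\h^2\Gamma)\,\Xi .
\end{align*}
Put $\bar\mu=\mu(R,h)+\mu(R,H)$. We use the definition of $\mu$ for the first term of
each line, and the Cauchy-Schwarz inequality for the others. This gives
\begin{align*}
\Bigl|\int w\D g\Bigr|&\lesssim\frac{R^2}h\,\bar\mu+(RH)^{1/2},\\
\Bigl|\int w\D^2g\Bigr|&\lesssim\frac{R^2}{h^3}\,\bar\mu+\frac Lh+\frac{(RH)^{1/2}}{R^2}\,\cdotp
\end{align*}
In the same way,
$$
\int|w||v||\nabla_\h\partial_3^2g|\lesssim\frac{R^{1/2}L}h,\qquad
\int|w||v||\nabla_\h\D_\h g|\lesssim\frac{H^{1/2}}R,\qquad
\int w^2|\partial_3\D_\h g|\lesssim\frac{L^2}R\,\cdotp
$$
We now average \eqref{virial} over $I$. The time derivative produces a factor
$1/\tau$. Since $\tau\le h^2$ and $R\ge1$, we obtain \eqref{goal}.
\end{proof}

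\subsection{Summation of the errors}
Let $B\ge1$, to be chosen later, and let $R_1=B\Lambda(h)$. We apply
Proposition~\ref{doubling} to radii $R$ between $h^{0.51}$ and $R_1$, with a choice
of $\tau$ which depends on $R$. By Theorem~\ref{integrability},
\begin{equation}\label{Ln}
\|u\|_{63/8}+\|p\|_{63/16}\lesssim1 .
\end{equation}

\smallskip\noindent{\it Elongated cylinders: $h^{0.51}\le R\le h$.}
We take $\tau=R^{1/2}h^{0.503}$. Then $\cE_1\lesssim\tau/R^2\le h^{-1/4}$. By
\eqref{Ln} and H\"older's inequality,
$$
\cE_2\lesssim\tau(R^2h)^{-8/21}=R^{-11/42}h^{0.503-8/21}\le h^{-0.01}.
$$
By (H2) and Lemma~\ref{besov} we have $\mu\lesssim1$, so
$\cE_3\lesssim R^{3/2}h^{-1.503}\le h^{-0.003}$. Finally
$(RH)^{1/2}/\tau=h^{-0.002}$ and $H^{1/2}/R\le h^{-0.009}$, and $L\lesssim1$. Since
$H^{-\delta}\ge h^{-0.002}$, we conclude that in this range
\begin{equation}\label{range1}
\cE_1+\cE_2+\cE_3+\cE_4\lesssim H^{-\delta}.
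\end{equation}

\smallskip\noindent{\it Flat cylinders: $h<R<R_1$.}
We put $\theta=R/R_1$ and take $\tau=h^2\theta^{3/2}$. Then
$\cE_1\lesssim\theta^{3/2}R^{-\delta'}$. The length $r=\tau^{1/2}\le h$ satisfies
$$
\Lambda(r)/R=B^{-1}\theta^{(1-3\delta)/8}\le\theta^{1/9}.
$$
We cover $C_{R,h}$ by $O(h/r)$ cylinders $C_{R,r}$ and apply Lemma~\ref{flux}. This
gives $\cE_2\lesssim\theta^{1/36}R^{-\delta'}$. Since
$R^{-\delta'}=\theta^{-\delta'}B^{-\delta'}h^{-\delta}$, we get
\begin{equation}\label{range2a}
\cE_1+\cE_2\lesssim\theta^{1/40}B^{-\delta'}h^{-\delta}.
\end{equation}
Next, $R^2/(h\tau)=B^2h^{-\delta}\theta^{1/2}$. We may use (H4), because
$H\le\ell^{-4/5}$. As $\gamma\le1/4$ and $H/R_1\le h^{-2/5}$, we have
$\theta^{1/4}(H/R)^\gamma\le(H/R_1)^\gamma\le h^{-2\gamma/5}$. Hence
\begin{equation}\label{range2b}
\cE_3\lesssim\theta^{1/4}B^2\bigl(\e+h^{-2\gamma/5}\bigr)h^{-\delta}.
\end{equation}
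Finally, since $h<R<Bh^{3/2}$,
$$
\frac{(RH)^{1/2}}\tau=\frac{H^{1/2}R_1^{3/2}}{h^2R}\le B^{3/2}h^{-0.249},\qquad
\frac{H^{1/2}}R\le h^{-0.499},\qquad \frac{R^{1/2}}h\le B^{1/2}h^{-1/4}.
$$
So there is a constant $C_B$ such that
\begin{equation}\label{range2c}
\cE_4\le C_BH^{-\delta}.
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{decay}}
Let $h^{0.51}\le R<R_1$. We apply Proposition~\ref{doubling} to the radii
$R,2R,4R,\dots$, and stop at the first radius $R'\ge R_1$. By (H1),
$$
N(R')\lesssim R_1^{-\delta'}=B^{-\delta'}h^{-\delta}.
$$
There are at most $C_B\log h$ steps, and the bounds \eqref{range2a} and
\eqref{range2b} form geometric series. With \eqref{range1} and \eqref{range2c}, we
obtain
\begin{equation}\label{final}
h^\delta\,\Theta(R,h)\lesssim
B^{-\delta'}+B^2\bigl(\e+h^{-2\gamma/5}\bigr)+C_Bh^{-\delta/500}\log h+o(1).
\end{equation}

Three ranges of parameters remain.
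\begin{itemize}
\item If $R\ge R_1$, then $h^\delta\Theta(R,h)\le B^{-\delta'}$ by (H1).
\item If $R\le h^{0.51}$, with no upper bound on $h$, then \eqref{Ln} and H\"older's
inequality give
$$
\Theta(R,h)\lesssim R(R^2h)^{-16/63}=R^{31/63}h^{-16/63}\le h^{-3\delta}.
$$
\item If $h>\ell^{-3/4}$ and $R\ge h^{0.51}$, then the decay of the energy gives
$$
\Theta(R,h)\le\frac{C_U}{\ell Rh}\le C_Uh^{-1/6}\le o(1)h^{-\delta}.
$$
\end{itemize}
Given $\kappa$, we first choose $B$ large. We then choose $\e_0$ small and $h_0$
large, in terms of $B$, $\kappa$, $K$ and $\gamma$. Finally we take $\ell$ small.
In all cases $h^\delta\Theta(R,h)\le\kappa$ for $h\ge h_0$, and
Theorem~\ref{decay} is proved. \qed

\section{Some results in Besov and Morrey spaces}\label{seclemmas}

We first justify \eqref{smooth}.

\begin{lem}\label{regularity}
Let $u\in C([0,T];H^\infty)$ be a solution of {\rm(NS)} which satisfies {\rm(H1)}.
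Then for every integer $m\ge1$ there is a constant $C_m$, depending only on $m$,
such that
$$
X_m:=\sup_t\|u(t)\|_{\dot B^m_{\infty,\infty}}
\le C_m\bigl(1+\|u_0\|_{\dot B^m_{\infty,\infty}}\bigr).
$$
In particular \eqref{smooth} holds if $u_0=\ell U(\ell\,\cdot)$ with $\ell$ small.
\end{lem}

\begin{proof}
Let $\alpha=(1+\delta)/2<1$. By (H1) with $R=h$, we have
$\|S_ju\|_\infty\le C2^{j\alpha}$ for all $j$. Bony's decomposition gives
$$
\|\D_j(u\otimes u)\|_\infty\le C\sum_{j'\ge j-4}\|S_{j'+2}u\|_\infty\|\D_{j'}u\|_\infty
\le C_m2^{j(\alpha-m)}X_m .
$$
By Duhamel's formula,
$$
2^{jm}\|\D_ju(t)\|_\infty\le C\|u_0\|_{\dot B^m_{\infty,\infty}}+C_m2^{-j(1-\alpha)}X_m .
$$
We use this for $j\ge j_m$, where $j_m$ is such that the last term is at most $X_m/2$.
For $j<j_m$ we use $\|\D_ju\|_\infty\le C2^{j\alpha}$. Since $X_m$ is finite, the
estimate follows. Summing the blocks gives \eqref{smooth}.
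\end{proof}

The next lemma is a local form of the refined Sobolev inequalities
(see \cite{bcd}).

\begin{lem}\label{cube}
If $u$ satisfies {\rm(H1)} and $q$ is a cube of side $r$, then at each time
$$
\int_q|u|^4\lesssim r^{-1-\delta}\int_q|u|^2+r^{1-\delta}\int_q|\nabla u|^2 .
$$
\end{lem}

\begin{proof}
Let $u_i$ be the function obtained by averaging $u$ on each dyadic subcube of $q$ of
side $r_i=2^{-i}r$. By (H1), $|u_i|^2\lesssim r_i^{-1-\delta}$. So the first of
these functions contributes the first term. By Poincar\'e's inequality,
$\|u_{i+1}-u_i\|_{L^2(q)}\lesssim r_i\|\nabla u\|_{L^2(q)}$. Hence
$$
\|u_{i+1}-u_i\|_{L^4(q)}\lesssim r_i^{(1-\delta)/4}\|\nabla u\|_{L^2(q)}^{1/2},
$$
and this is summable over $i$.
\end{proof}

The last lemma collects what is used about the third component.

\begin{lem}\label{besov}
Let $f\in L^2(\R^3)$ and $R,h>0$. If $\|f\|_{\dot B^{1/2}_{2,\infty}}\le1$, then
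\begin{equation}\label{wlog}
\int_{D_R\times\R}f^2\le CR\qquad\text{and}\qquad
\int_{C_{R,h}}f^2\le Ch\log^2(2+R/h).
\end{equation}
For $1\le a\le2$ we have
\begin{equation}\label{blocks}
2^{-k}\|\D_k^\h\D_j^\vv f\|_\infty\le C\|f\|_{\dot B^{3/a-1}_{a,\infty}}
\min\bigl(2^{(j-k)/a},\,2^{(k-j)(2/a-1)}\bigr).
\end{equation}
For $0\le\gamma\le1/4$ and $m\in\{1,3\}$ we have
\begin{equation}\label{pairing}
\frac1{Rh}\Bigl|\int f(y)\Gamma\Bigl(\frac{y_\h}R\Bigr)\chi^{(m)}\Bigl(\frac{y_3}h\Bigr)dy\Bigr|
\le C\Bigl(\frac hR\Bigr)^\gamma\sup_{j,k}2^{-k+\gamma(j-k)}\|\D_k^\h\D_j^\vv f\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{wlog}, we have $\|\D_jf\|_2\le2^{-j/2}$. Bernstein's inequalities bound
the norms of $\D_jf$ in $L^2_\vv L^\infty_\h$, $L^\infty_\vv L^2_\h$ and $L^\infty$ by
$C2^{j/2}$, $C$ and $C2^j$ respectively. Therefore
\begin{align*}
\|\D_jf\|_{L^2(D_R\times\R)}&\le C\min\bigl(2^{-j/2},\,R2^{j/2}\bigr),\\
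\|\D_jf\|_{L^2(C_{R,h})}&\le C\min\bigl(2^{-j/2},\,h^{1/2},\,Rh^{1/2}2^j\bigr).
\end{align*}
Summing over $j$ gives \eqref{wlog}.

For \eqref{blocks}, the spectrum of $\D_k^\h\D_j^\vv f$ lies where
$|\xi|\sim2^{\max(j,k)}$. So Bernstein's inequalities give
$$
\|\D_k^\h\D_j^\vv f\|_\infty\le C2^{(2k+j)/a}\,2^{-(3/a-1)\max(j,k)}
\|f\|_{\dot B^{3/a-1}_{a,\infty}},
$$
which is \eqref{blocks}.

For \eqref{pairing}, we expand $f$ in the blocks $\D_k^\h\D_j^\vv f$ and use duality.
The norm of $\Gamma(\cdot/R)$ in $\dot B^{1+\gamma}_{1,1}(\R^2)$ is at most
$CR^{1-\gamma}$. Since $\chi^{(m)}$ has mean zero, the norm of $\chi^{(m)}(\cdot/h)$
in $\dot B^{-\gamma}_{1,1}(\R)$ is at most $Ch^{1+\gamma}$. The lemma is proved.
\end{proof}

\end{document}
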